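\documentclass[11pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage{fullpage,amsmath,amssymb,amsthm,url}

\newtheorem{definition}{Definition}
\numberwithin{definition}{section}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{claim}{Claim}
\newenvironment{preview}[1]{\par\medskip\noindent\textbf{Theorem~\ref{#1} (informal).}\ \itshape}{\par\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Incentive-Compatible Mining Pools at Vanishing Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Bitcoin mining pool pays for partial solutions, so a miner can cheat it by handing in partial solutions and keeping back the blocks. Fisch, Pass and shelat found the socially optimal pool for honest miners, and left open what can be achieved when pools compete and miners are strategic.

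We show that incentive compatibility can be had at almost no cost. We construct a pool, the \emph{paced pool}, such that in any system of competing paced pools honest mining is an exact equilibrium for miners of every size. This holds against all adaptive combinations of block withholding, infiltration, pool hopping, delayed submission and false identities. The pool needs no financier and no change to the Bitcoin protocol. Its welfare is a $1-O(\sqrt{\log n/n})$ fraction of the optimum for honest miners, where $n$ is the members' discounting horizon measured in pool blocks.

The paced pool deliberately discards a small fraction of its own blocks, and we prove that this is necessary. A pool that publishes every block and resists a miner with a fraction $w$ of the hash power achieves at most about a $(1-w)^\alpha$ fraction of the optimum under the utility $x^\alpha$, however its payments depend on the history of shares.
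\end{abstract}

\section{Introduction}

Most Bitcoin miners cannot afford to wait for a block of their own. They work for \emph{mining pools}, which turn rare large rewards into frequent small ones. Designing a pool involves two problems. The pool should share risk as well as possible, and it should give nobody a reason to cheat.

Fisch, Pass and shelat~\cite{FPS} solved the first problem. They measured welfare by discounted expected utility, and proved that a geometric payment rule is optimal when miners are honest. They left the second problem open, asking in particular whether their pool is incentive compatible among competing pools. In this work we solve the two problems together. We first review the attacks that a pool has to withstand.

\subsection{Overview of Attacks on Pools}

\paragraph{Block withholding.} A pool measures work by collecting \emph{shares}, which are solutions to an easy version of the mining puzzle. Each share is a \emph{block} with a small probability $p$, and its finder can tell whether it is. A miner may therefore submit his ordinary shares and throw away his blocks~\cite{Rosenfeld}. This is profitable~\cite{CB,Eyal}. Bitcoin adjusts its difficulty to keep the rate of blocks constant, so a destroyed block is eventually replaced by another one. A miner with a fraction $w$ of the hash power expects a fraction $w$ of the replacement, while the loss falls on the pool. Eyal~\cite{Eyal} showed that competing pools will attack each other in this way, a situation he named the \emph{miner's dilemma}.

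\paragraph{Hopping and delay.} A miner can also join a pool only when its state is favorable~\cite{Rosenfeld}, or hold shares and submit them at a better moment. Schrijvers et al.~\cite{SBBR} and Zolotavkin et al.~\cite{ZGR} studied when delay is unprofitable within one pool. Lazos et al.~\cite{LMZK} gave experimental evidence that a randomized pool resists the hoarding of shares. These deviations can be combined with withholding~\cite{FAW}. Doger and Ulukus recently showed that withholding attacks are profitable against pay-per-share, proportional, score-based and pay-per-last-$N$-shares pools~\cite{DUa,DUb}.

\paragraph{Known defenses.} One can change the proof of work so that miners cannot recognize blocks~\cite{Rosenfeld}, or so that their work can be audited~\cite{Lerner}. This requires new consensus rules. One can retaliate~\cite{Eye}, which requires finding out who attacked. Finally, one can pay a bonus to the finder of each block~\cite{BS}. The strongest result of this kind that we know is due to Chen et al.~\cite{Chen}. In the one-shot game in which pools choose infiltration rates, they show that not attacking is an equilibrium if the bonus is at least the hash fraction $w$ of the largest pool. Such a bonus puts a constant fraction of each member's income back into the lottery that the pool was meant to remove. This leads to our main question:
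\begin{quote}
\emph{Can a pool, by its own rules alone, make every attack unprofitable and still share risk almost optimally?}
\end{quote}

\subsection{Our Results}

The answer is yes, if the pool is willing to throw away some of its own blocks.

\paragraph{The paced pool.} Our pool keeps a ledger of debts. It credits every share with $p(1-\eps)$ block rewards, and divides each published block among the unpaid balances in proportion to their size. It holds its total debt within a fixed band. At the bottom of the band it \emph{discards} the blocks it receives. At the top, which honest play rarely reaches, it credits only blocks, at a rate that leaves the expected credit for a unit of work unchanged.

The number of blocks that the pool publishes then equals the credit it has issued, up to a constant. This removes the motive for withholding. A withheld block no longer shortens the chain, because the pool later publishes a block that it would have discarded. One can view the discarded blocks as a standing gift from the pool to all miners, which the difficulty adjustment distributes in proportion to hash power. Withholding only uses up that gift. The attacker thus gives back exactly what he hoped to gain, although the pool knows neither who he is nor how large he is.

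\paragraph{Main Theorems.} We consider any number of paced pools and any number of strategic miners of arbitrary sizes. At each moment a miner may choose where to work and which shares to submit, hold or drop. His \emph{fair share} is his fraction of the hash power, adjusted for the parameter $\eps$ of the pools he uses.

\begin{preview}{thm:fair}
An honest miner earns at least his fair share of the first $H$ blocks, up to a constant independent of $H$, whatever all the others do. For long-run revenue, honest mining is an equilibrium that no coalition can improve on, and in every equilibrium the rate of withholding is zero.
\end{preview}

The constant cannot be exploited by a patient miner.

\begin{preview}{thm:exact}
For every discount factor close enough to $1$, a miner of any size who faces honest opponents loses strictly by every deviation.
\end{preview}

We measure welfare as in~\cite{FPS}, with the utility $u(x)=x^\alpha$. Let $U^*$ be the optimum for honest miners, and let $n$ be the number of blocks that the pool finds within the members' discounting horizon.

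\begin{preview}{thm:welfare}
With suitable parameters, the welfare of the paced pool is at least $\bigl(1-O(\sqrt{\log n/n})\bigr)U^*$.
\end{preview}

No payment rule can achieve this without discarding.

\begin{preview}{thm:lower}
If a pool publishes every block and is incentive compatible for a miner with a fraction $w$ of the hash power, then its welfare is at most $\bigl((1-w)^\alpha+o(1)\bigr)U^*$ as $p\to0$.
\end{preview}

So the geometric pool is not incentive compatible, and the loss caused by a finder's bonus is unavoidable among pools that publish every block. As an illustration, take $\alpha=1/2$, $p\le10^{-6}$, a discount rate of 5\% a year, and a pool with a fifth of Bitcoin's hash power. Then $n\approx10^5$. Our bound guarantees that a paced pool with $\eps=0.01$ loses less than 6\% of $U^*$, and it resists miners of all sizes. A pool that publishes every block must lose more than 16\% to resist a miner with $w=0.3$.

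\paragraph{Earlier ideas.} Paying blocks in proportion to unpaid balances comes from the shared maximum pay-per-share scheme described in~\cite{Rosenfeld}. Raising the finder's reward during an attack was suggested informally in~\cite{List}, and is close to Radner's review strategies~\cite{Radner}. Holmstr\"om~\cite{Holmstrom} showed that a team may need to give up surplus in order to provide incentives. Pass and Shi~\cite{PS} derived equilibrium from fairness for a blockchain protocol, and the optimality notion of Theorem~\ref{thm:exact} is Blackwell's~\cite{Blackwell}. To our knowledge, it is new to use a pool's own discarded blocks to cancel the gain from withholding.

\paragraph{Scope.} We study attacks on pools. As in~\cite{Eyal}, the chain has no forks, so selfish mining~\cite{ES} is outside the model. We trust each operator to follow his announced rule. We also assume that only the operator can publish his pool's blocks, as is the case when miners are not given the block body. The welfare guarantee is useful only when $n$ is large.

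\section{The Utility Model}

\subsection{Mining Pools}

We normalize the block reward to $1$ and fix $0<p<1$. Let $\xi_k\in\{0,1\}$ indicate whether the $k$th share accepted by a pool is a block. When miners are honest, these bits are independent with mean $p$.

A \emph{pure pool}~\cite{FPS} holds no funds. When its $k$th share is a block, it divides at most $1$ among shares $1,\dots,k$. The division may depend on $\xi_1,\dots,\xi_k$ and on the pool's own coins. It does not depend on who submitted the shares, so false identities have no effect.

\subsection{Social Welfare}

Fix $\alpha,\delta\in(0,1)$. Let $X_{k,t}$ be the payment to share $k$ when share $k+t$ is processed.

\begin{definition}[\cite{FPS}]
The \textbf{utility} of the $k$th share under honest mining is $U_k=\sum_{t\ge0}\delta^t\,\E[X_{k,t}^\alpha]$. If $U_k$ converges, its limit is the \textbf{steady-state utility}, or \textbf{welfare}, of the pool.
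\end{definition}

Put
\[
\rho=\delta^{1/(1-\alpha)},\qquad n=\frac{p}{1-\rho},\qquad U^*=p^\alpha n^{1-\alpha}.
\]
We call $n$ the \emph{horizon}. The geometric pool pays a fraction $(1-\rho)\rho^t$ of each block to the share $t$ places before it, and has welfare $U^*$. The main theorem of~\cite{FPS} states that no pure pool has higher welfare. Solo mining has utility $p$.

We will use the following form of H\"older's inequality. If $X_t\ge0$ vanishes outside an event $A_t$, then
\begin{equation}\label{eq:holder}
\sum_t\delta^t\,\E[X_t^\alpha]\le\Bigl(\sum_t\E[X_t]\Bigr)^{\alpha}\Bigl(\sum_t\rho^t\Pr[A_t]\Bigr)^{1-\alpha}.
\end{equation}

\subsection{Competing Pools}

There are finitely many miners, with hash fractions $w_i>0$ summing to $1$. The \emph{venues} are solo mining, numbered $0$, and pools $1,\dots,J$. Miner $i$ may use a nonempty set $\mathcal A_i$ of venues. For example, a miner who cannot bear the risk of solo mining has $0\notin\mathcal A_i$. The game proceeds in steps.
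\begin{enumerate}
\item Every miner $i$ chooses a venue in $\mathcal A_i$.
\item One share is found. With probability $w_i$ it belongs to miner $i$ and is tied to the venue he chose. Independently, it is a block with probability $p$.
\item The finder may submit the share to its venue.
\item Miners may submit shares that they hold, in any order.
\end{enumerate}
A share refers to the current tip of the chain, so it expires when the next block is published. In particular, at most one block is published per step. Submitting a solo block publishes it and pays its finder $1$. A pool block can be published only by the operator. Operators refuse expired shares, so a withheld pool block cannot be used to start a fork as in~\cite{FAW}.

Strategies may be randomized and may depend on everything that has happened. Splitting hash power corresponds to choosing a venue at random. A pool manager who sends his machines to infiltrate other pools is a miner in this sense.

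Each venue $j$, including $0$, has a \emph{resident} miner with hash fraction $m_j>0$, who always works there and submits every share at once. Residents stand for the small miners whose welfare we measure. All other miners are \emph{strategic}.

\subsection{Player Utility}

Strategic miners are risk neutral. The difficulty adjustment makes the chain grow at a constant rate, so we measure time in published blocks. Let $r_{i,h}$ be the payment to miner $i$ from the $h$th published block. His revenue up to height $H$, and his discounted revenue for $0<\beta<1$, are
\[
R_i(H)=\E\sum_{h\le H}r_{i,h},\qquad
\Pi_i^\beta=\E\sum_{h\ge1}\beta^{h-1}r_{i,h}=\sum_{H\ge1}(1-\beta)\beta^{H-1}R_i(H).
\]
His \emph{long-run revenue} is $\liminf_H R_i(H)/H$. This is the usual relative revenue~\cite{Eyal,ES}.

\section{The Paced Pool}

\begin{definition}\label{def:paced}
The \textbf{paced pool} has a real parameter $n>0$, an integer parameter $K\ge2$ and a parameter $\eps\in(0,1)$. Put $c=p(1-\eps)$. The pool keeps a balance for every accepted share, and one for the operator, which starts at $n$. The balances sum to $n+z$, and we call $z$ the \textbf{backlog}. The current \textbf{terms} are
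\[
a_0=\min\{c,\,K-z\},\qquad a_1=\frac{c-(1-p)a_0}{p}.
\]
Each share commits to the terms in force when it is mined. Its \textbf{face value} is $a_1$ if it is a block and $a_0$ otherwise. The pool accepts an unexpired share if its terms equal the current terms, and then acts as follows.
\begin{enumerate}
\item It credits the share with its face value, which increases $z$ by that amount.
\item If the share is a block and now $z<1$, it discards the block.
\item If the share is a block and now $z\ge1$, it publishes the block. It pays out the reward in proportion to the balances and deducts the payments from them, which decreases $z$ by $1$.
\end{enumerate}
\end{definition}

This is a pure pool. The operator puts in no money. His initial balance plays the role of the rewards that the geometric pool leaves unallocated at its start. We call a state \emph{regular} if $z\le K-c$. In a regular state $a_0=a_1=c$, so there is no finder's bonus, and the payments to a share add up to exactly $c$.

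Let pool $j$ have parameters $(n_j,K_j,\eps_j)$, and call $e_j=1-\eps_j$ its \emph{rate}. We treat solo mining as a venue of rate $e_0=1$, with face values $a_0=0$ and $a_1=1$, which pays its credits immediately. Define
\[
e_i^*=\max_{j\in\mathcal A_i}e_j,\qquad \bar e=\sum_iw_ie_i^*,\qquad g_i=\frac{w_ie_i^*}{\bar e},\qquad \Lambda=\sum_{j\ge1}(n_j+K_j).
\]
We call $g_i$ the \emph{fair share} of miner $i$. Shares of face value zero have no effect, and we ignore them from now on.

\begin{definition}
Miner $i$ is \textbf{honest} if he always works at a venue of rate $e_i^*$ and submits every share at once. His \textbf{waste} $W_i(H)$ is the expected value of the sum of two terms, both counted up to the $H$th publication: $pw_i(e_i^*-e_j)$ for each step he spends at a venue $j$, and the face value of each share that he finds and that is not accepted.
\end{definition}

Waste is nonnegative, and it is zero for an honest miner. For a set $I$ of miners, $g_I$, $R_I$ and $W_I$ denote sums over $I$, and $\bar I$ is the complement. We can now state our four theorems.

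\begin{theorem}\label{thm:fair}
Suppose that all pools are paced. For every strategy profile, every set $I$ of miners and every $H\ge1$,
\begin{equation}\label{eq:main}
\bigl|\,R_I(H)-g_IH+(1-g_I)W_I(H)-g_IW_{\bar I}(H)\,\bigr|\le\Lambda .
\end{equation}
Consequently:
\begin{enumerate}
\item[(a)] If the miners in $I$ are honest, then $R_I(H)\ge g_IH-\Lambda$.
\item[(b)] If the miners outside $I$ are honest, then $R_I(H)\le g_IH+\Lambda-(1-g_I)W_I(H)$.
\item[(c)] For long-run revenue, every honest profile is a Nash equilibrium, and no coalition can raise its total payoff by deviating from it. In every Nash equilibrium the total waste and the expected number of withheld blocks are $o(H)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:exact}
Suppose that all pools are paced, that $1/p$ is an integer and that every $\eps_j$ is rational. Fix a miner $i$, and let every other miner be honest and stay at one venue. There is $\beta_0<1$ such that the following holds for all $\beta\in[\beta_0,1)$. Any strategy of $i$ that with positive probability uses a venue of rate below $e_i^*$, or fails to have a share accepted in the step in which it is found, has strictly smaller $\Pi_i^\beta$ than some honest strategy.

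In particular, if each miner has a single venue of highest rate, then honest mining is an exact Nash equilibrium for all $\beta$ close enough to $1$.
\end{theorem}

\begin{theorem}\label{thm:welfare}
Let $n\ge3$ be the horizon and let $\eps\le1/4$. Consider the paced pool with parameters $(n,K,\eps)$ under honest mining, and put $\lambda=2\eps+(3K+4)/n$.
\begin{enumerate}
\item[(a)] A share submitted in any regular state has conditional utility between $(1-\lambda)U^*$ and $U^*$. In every state, its conditional utility is at least $(1-\lambda)n^{1-\alpha}$ times the utility of solo mining.
\item[(b)] The steady-state utility exists. Both it and every $U_k$ are at least $\bigl(1-\lambda-\frac4\eps e^{-\eps K}\bigr)U^*$.
\end{enumerate}
For large $n$, the choice $1/\eps=\lfloor\sqrt{n/\ln n}\rfloor$ and $K=\lceil(2/\eps)\ln(1/\eps)\rceil$ gives welfare at least $\bigl(1-O(\sqrt{\ln n/n})\bigr)U^*$, with an absolute constant.
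\end{theorem}

\begin{theorem}\label{thm:lower}
Consider one pure pool that accepts every unexpired share and publishes every block, and one strategic miner with hash fraction $w$ who may use the pool or mine solo. Suppose that the pool has steady-state utility
\[
U>\Bigl((1-w)^\alpha+(p+p/n)^{1-\alpha}\Bigr)U^*.
\]
By staying at one venue and submitting every share at once, the miner gets $R(H)\le wH$ and $\Pi^\beta\le w/(1-\beta)$. By withholding blocks he can get $R(H)\ge wH+\Omega(\sqrt H)$ for each large $H$, and $\Pi^\beta\ge w/(1-\beta)+\Omega\bigl((1-\beta)^{-1/2}\bigr)$ for each $\beta$ close enough to $1$.
\end{theorem}

\subsection{The ledger}

\begin{claim}\label{cl:ledger}
A paced pool has the following properties under all strategies.
\begin{enumerate}
\item[(i)] We have $0\le a_0\le c\le a_1\le1-\eps$. In every state, a newly mined share has expected face value $c$.
\item[(ii)] After each share is processed, $0\le z\le K$. Each publication pays out a fraction between $1/(n+K+1)$ and $1/(n+1)$ of every balance.
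\item[(iii)] The total credit given to shares equals the number of published blocks plus $z$.
\end{enumerate}
\end{claim}

\begin{proof}
Suppose that $0\le z\le K$, as holds initially. Then $0\le a_0\le c$, and (i) follows from $(1-p)a_0+pa_1=c$. A share that is not a block raises $z$ by $a_0\le K-z$. A discarded block leaves $z<1$. A published block is paid out when the backlog is $z+a_1\in[1,K+1]$, and it leaves the backlog $z+a_1-1\in[0,K]$. This proves (ii) by induction. Part (iii) holds because $z$ starts at $0$, rises with each credit and falls by $1$ with each publication.
\end{proof}

\subsection{Fair shares}

\subsubsection{Proof of Theorem~\ref{thm:fair}}

Let $\tau$ be the step of the $H$th publication. In each step the solo resident publishes a block with probability $pm_0$, so $\E\tau<\infty$. Let $C_i$ be the credit that miner $i$ has received by the end of step $\tau$.

By Claim~\ref{cl:ledger}(i), a step spent at venue $j$ gives miner $i$ an expected face value of $pw_ie_j$, whatever the history. Face values are bounded, so optional stopping gives
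\begin{equation}\label{eq:credit}
\E C_i=pw_ie_i^*\,\E\tau-W_i(H).
\end{equation}
Let $Z$ be the sum of the backlogs after step $\tau$. By Claim~\ref{cl:ledger}(iii), $\sum_iC_i=H+Z$. Summing \eqref{eq:credit} over all miners therefore gives
\[
p\bar e\,\E\tau=H+\E Z+W_I(H)+W_{\bar I}(H).
\]
Now sum \eqref{eq:credit} over $I$ and substitute:
\[
\sum_{i\in I}\E C_i=g_IH+g_I\E Z-(1-g_I)W_I(H)+g_IW_{\bar I}(H).
\]
The left side is $R_I(H)$ plus the expected unpaid balance of $I$. That balance and $g_IZ$ both lie in $[0,\Lambda]$. This proves \eqref{eq:main}, and (a) and (b) follow at once.

In an honest profile, \eqref{eq:main} shows that each miner has long-run revenue $g_i$. By (b), a deviating coalition $I$ gets at most $g_I$ in total. Next consider any Nash equilibrium, and let $I$ be the set of all strategic miners. Each $i\in I$ could secure $g_i$ by (a), so $\liminf_H R_I(H)/H\ge g_I$. The residents are honest and $g_I<1$, so (b) gives $W_I(H)=o(H)$. Each withheld block has face value at least $p\min_je_j$, and this is counted in the waste. Hence the expected number of withheld blocks is $o(H)$ as well. \qed

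\paragraph{Unilateral adoption.} A paced pool protects its members even if the other pools follow different rules. At least $H$ blocks are found by step $\tau$, so $p\,\E\tau\ge H$. Thus \eqref{eq:credit} shows that a miner who stays in paced pool $j$ and submits at once has $R_i(H)\ge(1-\eps_j)w_iH-n_j-K_j$, whatever everyone else does.

\subsection{Exact equilibrium}

Theorem~\ref{thm:fair} leaves room for a bounded gain, obtained by pushing up a backlog. To rule this out we show that a change in the state of the ledgers is worth its accounting value, up to an error of $O(1-\beta)$. Every deviation costs a fixed amount, which exceeds this error when $\beta$ is close to $1$.

\subsubsection{Proof of Theorem~\ref{thm:exact}}

Write $g=g_i$, $w=w_i$ and $q=pm_0$, and note that $0<g<1$. Let $M$ be a common denominator of all the numbers $\eps_j$ and $c_j=p(1-\eps_j)$. Since $a_1=1-\eps-(1/p-1)a_0$, induction shows that all backlogs and face values are multiples of $1/M$. So a positive face value is at least $1/M$.

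A \emph{state} $s=(z_j,y_j)_{j\ge1}$ lists the backlog $z_j$ of each pool and the unpaid balance $y_j$ of miner $i$ there. Put
\[
\Psi(s)=\sum_{j\ge1}(y_j-gz_j),\qquad\text{so that}\quad|\Psi|\le\Lambda .
\]
Consider a step from $s$ to $s'$. Let $a$ be the credit given to $i$, $a'$ the credit given to others, $r$ the payment to $i$, and $P\in\{0,1\}$ the number of blocks published. Then $\sum_j y_j$ changes by $a-r$, and $\sum_jz_j$ changes by $a+a'-P$. Hence
\begin{equation}\label{eq:step}
r-gP+\Psi(s')-\Psi(s)=(1-g)a-ga'.
\end{equation}
Suppose that $i$ works at venue $j$, submits the new share at once if it is his, and submits nothing else. Since $(1-g)we_i^*=g(\bar e-we_i^*)$, we then have
\begin{equation}\label{eq:drift}
\E[(1-g)a-ga']=(1-g)\,pw\,(e_j-e_i^*).
\end{equation}

Let $V(s)$ be the supremum of $\Pi_i^\beta$ over honest strategies, starting from $s$ with no shares held.

\begin{claim}\label{cl:value}
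We have $V(s)=g/(1-\beta)+\Psi(s)+\Phi(s)$, where $|\Phi|\le\Lambda$ and $|\Phi(s)-\Phi(s')|\le C(1-\beta)$ for all $s,s'$. The constant $C$ does not depend on $\beta$.
\end{claim}

\begin{proof}
Fix an honest strategy. Let $\Psi_h$ be the value of $\Psi$ after the $h$th publication, with $\Psi_0=\Psi(s)$. By \eqref{eq:step}, \eqref{eq:drift} and optional stopping, $\E[r_{i,h}-g+\Psi_h-\Psi_{h-1}]=0$. Multiplying by $\beta^{h-1}$ and summing gives
\[
\Pi_i^\beta=\frac g{1-\beta}+\Psi(s)-(1-\beta)\,\E S,\qquad\text{where}\quad S=\sum_{h\ge1}\beta^{h-1}\Psi_h .
\]
Thus $\Phi(s)=-(1-\beta)\inf\E S$, and $|\Phi|\le\Lambda$. It remains to show that for each honest strategy from $s$ there is one from $s'$ whose value of $\E S$ differs by at most $C$.

From $s'$, the miner simulates the run from $s$ with the same finders and the same share types, and copies its choices of venue. Divide time into stretches of $\sum_j\lceil K_j/c_j\rceil$ steps. Call a stretch \emph{filling} if, for each pool $j$ in turn, its resident finds $\lceil K_j/c_j\rceil$ consecutive shares that are not blocks. This has a fixed positive probability, independent of the strategy. So the end $\zeta$ of the first filling stretch has a finite mean that does not depend on $\beta$.

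At time $\zeta$ both runs have $z_j=K_j$ for all $j$. From then on they have the same backlogs, credits and publications. The difference $|y_j-y_j'|$ between the two balances never grows after $\zeta$, and each publication by pool $j$ multiplies it by at most $1-1/(n_j+K_j+1)$. Pool $j$ is certain to publish if its resident finds $\lceil1/c_j\rceil$ blocks in a row. Hence the expected difference decays geometrically. The sum $D$ of $\sum_j|y_j-y_j'|$ over all steps after $\zeta$ therefore has a mean bounded independently of $\beta$, $s$, $s'$ and the strategy.

Let $h_1,h_2\le\zeta$ be the heights of the two runs at time $\zeta$. Publications up to time $\zeta$ contribute at most $2\Lambda\zeta$ to the difference between the two values of $S$. Later publications contribute at most
\[
|\beta^{h_1}-\beta^{h_2}|\frac{\Lambda}{1-\beta}+D\le\Lambda\zeta+D .
\]
Taking expectations proves the claim.
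\end{proof}

\begin{claim}\label{cl:step}
Put $\theta=(C+2\Lambda)(1-\beta)$. In any step, whatever is submitted, the quantity $Y=r+\beta^PV(s')$ satisfies
\[
\bigl|\,Y-V(s)-(1-g)a+ga'\,\bigr|\le\theta .
\]
\end{claim}

\begin{proof}
By Claim~\ref{cl:value}, in both cases $P=0$ and $P=1$ we have
\[
Y-V(s)=\bigl[r-gP+\Psi(s')-\Psi(s)\bigr]+\bigl[\Phi(s')-\Phi(s)\bigr]-P(1-\beta)\bigl[\Psi(s')+\Phi(s')\bigr].
\]
Apply \eqref{eq:step} to the first bracket and Claim~\ref{cl:value} to the other two.
\end{proof}

Choose $\beta_0$ so that for $\beta\ge\beta_0$ we have $2\theta\le(1-g)q/(4M)$, and also $\theta<(1-g)pw(e_i^*-e_j)$ for every $j\in\mathcal A_i$ with $e_j<e_i^*$. Now let $i$ follow an arbitrary strategy. Consider a step that begins in state $s$, with $i$ holding unexpired shares of total face value $b$. All expectations in the next paragraphs are conditional on the past and on his choice of venue.

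We compare the step with a \emph{reference step}. It has the same venue and the same new share, but in it $i$ submits the new share at once if it is his, and submits nothing else. Let $Y^{\mathrm{ref}}$ be its value of $Y$. If the venue has rate $e_i^*$, then $\E Y^{\mathrm{ref}}\le V(s)$, because an honest step followed by an honest strategy is an honest strategy. Otherwise $\E Y^{\mathrm{ref}}<V(s)$, by Claim~\ref{cl:step} and \eqref{eq:drift}.

Let $b^\circ=0$ if the new share is a block of the solo resident, and $b^\circ=b$ otherwise. Then $\E b^\circ=(1-q)b$. Let $o\le b^\circ$ be the face value of the old shares of $i$ that are accepted in this step. Let $d$ be the face value of the new share if it belongs to $i$ and is not accepted in this step, and let $d=0$ otherwise. The holdings at the end of the step satisfy $b'\le b^\circ-o+d$.

If $o=d=0$, then $Y=Y^{\mathrm{ref}}$. Otherwise $o+d\ge1/M$, so $2\theta\le(1-g)\frac q4(o+d)$. The two steps give the same credit to the other miners. Applying Claim~\ref{cl:step} to both, we find that in either case
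\[
Y-Y^{\mathrm{ref}}\le(1-g)\Bigl[o-d+\frac q4(o+d)\Bigr].
\]
Put $\mu=(1-g)(1-q/2)$. Then
\[
Y-Y^{\mathrm{ref}}+\beta^P\mu b'
\le(1-g)\Bigl[\Bigl(1-\frac q2\Bigr)b^\circ+\frac{3q}4o-\frac q4d\Bigr]
\le(1-g)\Bigl[\Bigl(1+\frac q4\Bigr)b^\circ-\frac q4d\Bigr].
\]
Since $(1+q/4)(1-q)\le1-q/2$, we obtain
\begin{equation}\label{eq:super}
\E\bigl[r+\beta^P(V(s')+\mu b')\bigr]\le\E Y^{\mathrm{ref}}+\mu b-(1-g)\frac q4\,\E d\le V(s)+\mu b .
\end{equation}
The last inequality is strict if the venue has rate below $e_i^*$ or if $\E d>0$.

Let $H_t$, $s_t$ and $b_t$ be the height, state and holdings after step $t$. By \eqref{eq:super}, the process
\[
\sum_{h\le H_t}\beta^{h-1}r_{i,h}+\beta^{H_t}\bigl(V(s_t)+\mu b_t\bigr)
\]
is a supermartingale that starts at $V(s_0)$. Its second term is nonnegative, so $\Pi_i^\beta\le V(s_0)$ by monotone convergence. If the strategy deviates with positive probability, then the mean of the process drops strictly at some step. In that case $\Pi_i^\beta<V(s_0)$, so some honest strategy does better. A miner with a single venue of highest rate has only one honest strategy, which gives the last statement of the theorem. \qed

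\subsection{Welfare}

\subsubsection{Proof of Theorem~\ref{thm:welfare}}

We first bound the utility of a share in terms of its face value. We then show that irregular states are rare.

\begin{claim}\label{cl:share}
Conditional on any history, a share that has just been accepted with face value $a$ has utility at least $a^\alpha n^{1-\alpha}\bigl(1-\eps-(3K+4)/n\bigr)$.
\end{claim}

\begin{proof}
Let $T_l$ be the number of further shares up to and including the $l$th later publication, for $l\ge1$. By Claim~\ref{cl:ledger}(ii) and (iii), the credit issued to the next $\min\{T_l,t\}$ shares is at most $l+K$. Each of them has expected credit $c$. Optional stopping and $t\to\infty$ give $\E T_l\le(l+K)/c$. By Jensen's inequality, $\E\,\delta^{T_l}\ge\delta^{(l+K)/c}$.

Before the $l$th later publication, the balance of the share has been reduced at most $l$ times, counting the case where the share is itself published. By Claim~\ref{cl:ledger}(ii), that publication pays it at least
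\[
\frac a{n+K+1}\Bigl(\frac n{n+1}\Bigr)^l .
\]
Put $x=1/((1-\eps)(n-1))$, so that $1/n\le x\le2/n$. Then $n/(n+1)\ge e^{-x}$. Also $\ln(1/\rho)\le(1-\rho)/\rho\le p/(n-1)$, so $\delta^{1/c}=\rho^{(1-\alpha)/c}\ge e^{-(1-\alpha)x}$. The utility is therefore at least
\[
\frac{a^\alpha}{(n+K+1)^\alpha}\,e^{-Kx}\sum_{l\ge1}e^{-lx}
\ge a^\alpha n^{1-\alpha}\cdot\Bigl(\frac n{n+K+1}\Bigr)^\alpha\cdot e^{-(K+1)x}\cdot\frac1{nx},
\]
where we used $e^x-1\le xe^x$. The last three factors lie in $[0,1]$. They are at least $1-(K+1)/n$, $1-2(K+1)/n$ and $1-\eps-1/n$ respectively.
\end{proof}

In a regular state, $a^\alpha=c^\alpha\ge(1-\eps)p^\alpha$. In any state $a\le1-\eps$, so $\E a^\alpha\ge c(1-\eps)^{\alpha-1}\ge(1-\eps)p$. Together with Claim~\ref{cl:share}, these give both lower bounds in (a). For the upper bound, apply \eqref{eq:holder} with $A_t$ the event that the share $t$ places later is a block. The expected total payment is at most $c$, so the utility is at most $c^\alpha n^{1-\alpha}\le U^*$.

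\begin{claim}\label{cl:rare}
For every $k$, the state after $k$ honest shares is irregular with probability at most $\frac4\eps e^{-\eps K}$.
\end{claim}

\begin{proof}
Let $z_k$ be the backlog after $k$ shares. Let $\Delta$ equal $a_0$ if the next share is not a block, and $a_1-1$ if it is. Then $\Delta\in[c-1,c]$ and $\E\Delta=c-p$ in every state. By convexity, $\E e^{\eps\Delta}$ is largest when $\Delta$ takes only the two extreme values. Hence
\[
\E e^{\eps\Delta}\le e^{\eps c}(1-p+pe^{-\eps})\le\exp\bigl(\eps c-p\eps+p\eps^2/2\bigr)=e^{-p\eps^2/2}.
\]
We have $z_{k+1}=z_k+\Delta$ unless a block is discarded. In that case $z_{k+1}=z_k+\Delta+1<1$, which adds at most $e^\eps(1-e^{-\eps})\le\eps e^\eps$ to $e^{\eps z_{k+1}}$. Therefore
\[
\E e^{\eps z_{k+1}}\le e^{-p\eps^2/2}\,\E e^{\eps z_k}+p\eps e^\eps .
\]
For $\eps\le1/4$ we have $p\eps e^\eps/(1-e^{-p\eps^2/2})\le3/\eps$. Since $z_0=0$, induction gives $\E e^{\eps z_k}\le3/\eps$. An irregular state has $z_k>K-1$. The claim follows from Markov's inequality and $3e^{1/4}<4$.
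\end{proof}

Part (a) and Claim~\ref{cl:rare} give the bound on $U_k$ in (b). The conditional utility of a share is a bounded function of the backlog at its submission. The backlog is a Markov chain, and $\lceil K/c\rceil$ consecutive shares that are not blocks take it from any state to the state $K$. By Doeblin's condition it converges in total variation, so $U_k$ converges.

Finally, $K=\lceil(2/\eps)\ln(1/\eps)\rceil$ gives $\frac4\eps e^{-\eps K}\le4\eps$. The total loss is then at most $6\eps+\bigl(6\eps^{-1}\ln(1/\eps)+7\bigr)/n$, which is $O(\sqrt{\ln n/n})$ for the stated $\eps$. \qed

\subsection{Pools that publish every block}

The proof has two parts. High welfare forces a pool to pay well for shares that are not blocks. An attacker can then collect such payments, at a rate too low for the pool to tell the attack from bad luck.

\subsubsection{Proof of Theorem~\ref{thm:lower}}

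Let $Q_T\in[0,T]$ be the total paid to shares that are not blocks while the first $T$ shares are processed. Put $\nu=\liminf_T\E Q_T/(pT)$, where the expectation is under honest mining.

\begin{claim}\label{cl:nu}
$U\le\bigl(\nu^\alpha+(p+p/n)^{1-\alpha}\bigr)U^*$.
\end{claim}

\begin{proof}
Fix $L\ge1$, and let
\[
v_k=\E\Bigl[(1-\xi_k)\sum_{t\le L}X_{k,t}\Bigr],\qquad v_k'=\E\Bigl[\xi_k\sum_{t\le L}X_{k,t}\Bigr].
\]
Apply \eqref{eq:holder} once with $A_t=\{\xi_k=0,\ \xi_{k+t}=1\}$ and once with $A_t=\{\xi_k=1,\ \xi_{k+t}=1\}$. The sum $\sum_t\rho^t\Pr[A_t]$ is at most $n$ in the first case and at most $p(1+n)$ in the second. Thus
\[
U_k\le v_k^\alpha\,n^{1-\alpha}+(v_k')^\alpha\bigl(p(1+n)\bigr)^{1-\alpha}+\frac{\delta^L}{1-\delta}.
\]
We have $\sum_{k\le T-L}v_k\le\E Q_T$ and $\sum_{k\le T-L}v_k'\le pT$. Average over $k\le T-L$ and use the concavity of $x^\alpha$. Let $T\to\infty$ along a sequence that attains $\nu$, and then let $L\to\infty$. This gives $U\le(\nu p)^\alpha n^{1-\alpha}+p(1+n)^{1-\alpha}$, which is the claim.
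\end{proof}

The hypothesis of the theorem now gives $\nu>1-w$. For $0<\eta\le1/2$, define the strategy $\sigma_\eta$ as follows. In each step, independently with probability $\eta$, the miner works for the pool, submitting any share that is not a block and dropping any block. Otherwise he mines solo and publishes at once.

\begin{claim}\label{cl:attack}
There are $\gamma,C>0$ such that, for all $\eta\in(0,1/2]$ and all $H\ge1$, the strategy $\sigma_\eta$ earns
\[
R(H)\ge wH+\gamma\eta H-C\eta^2H^{3/2}-C\eta .
\]
\end{claim}

\begin{proof}
Below, constants in $O(\cdot)$ do not depend on $\eta$ or $H$. Let $m$ be the hash fraction of the pool's resident. Choose $1-w<\nu_1<\nu_2<\nu$, and put $T=\lfloor(\nu_1/\nu_2)mH/p\rfloor$. Under honest mining,
\[
\E Q_T\ge\nu_2pT-O(1)\ge\nu_1mH-O(1).
\]

Under $\sigma_\eta$, the bits seen by the pool are independent with mean $p'=pm/(m+\eta w(1-p))$, and $0\le p-p'\le p\eta/m$. The relative entropy of one such bit with respect to an honest bit is at most $(p-p')^2/(p(1-p))$. By Pinsker's inequality, the two laws of the first $T$ bits are at total variation distance $O(\eta\sqrt H)$. So under $\sigma_\eta$,
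\[
\E Q_T\ge\nu_1mH-O(\eta H^{3/2})-O(1).
\]

Each step publishes a block with probability $p(1-\eta w)\ge p/2$. The numbers of shares found by the pool's resident between consecutive publications are independent and identically distributed, with mean at least $m/p$ and variance $O(1)$. By Chebyshev's inequality, the probability that the pool has fewer than $T$ shares at height $H$ is $O(1/H)$. Since $Q_T\le T=O(H)$, the last display also bounds from below the expected payment, up to height $H$, to shares that are not blocks.

Condition on the pool's coins, on the steps and types of its shares, and on the steps at which solo blocks are published. This determines all payments up to height $H$. Each pool share that is not a block still belongs to the attacker with probability $\varphi=\eta w/(m+\eta w)$. We have $\varphi\le\eta/m$ and $\varphi m\ge\eta w(1-\eta/m)$. His revenue from the pool is therefore at least
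\[
\eta w\nu_1H-O(\eta^2H^{3/2})-O(\eta).
\]
His solo revenue is
\[
\frac{w(1-\eta)}{1-\eta w}\,H\ge wH-\eta w(1-w)H-O(\eta^2H).
\]
Adding the two proves the claim with $\gamma=w\bigl(\nu_1-(1-w)\bigr)$.
\end{proof}

For large $H$, the choice $\eta=\gamma/(2C\sqrt H)$ gives $R(H)\ge wH+\Omega(\sqrt H)$. For discounted revenue, average Claim~\ref{cl:attack} over $H$ with the geometric weights $(1-\beta)\beta^{H-1}$. Under these weights, $H$ has mean $1/(1-\beta)$ and $H^{3/2}$ has mean at most $2(1-\beta)^{-3/2}$. The choice $\eta=\gamma\sqrt{1-\beta}/(4C)$ then gives
\[
\Pi^\beta\ge\frac w{1-\beta}+\frac{\gamma^2}{8C\sqrt{1-\beta}}-\frac\gamma4\sqrt{1-\beta}.
\]

It remains to bound the honest revenue. Solo mining earns exactly $wH$. If the miner stays in the pool and submits everything, the pool publishes $(w+m)H$ of the first $H$ blocks in expectation. He receives a fraction $w/(w+m)$ of the expected payments to shares, which is at most $wH$. Averaging over $H$ gives $\Pi^\beta\le w/(1-\beta)$ in both cases. \qed

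\section{Future Work}

\subsection{Short horizons}

Theorem~\ref{thm:welfare} says nothing when the pool finds only a few blocks within its members' horizon. We do not know the highest welfare of an incentive-compatible pool in that range, nor the best rate of convergence as $n$ grows. The threshold $\beta_0$ in Theorem~\ref{thm:exact} depends on all the parameters, and our coupling places it very close to $1$. Theorem~\ref{thm:fair} gives explicit bounds at every height, but a realistic value of $\beta_0$ would need a finer analysis.

\subsection{Sabotage and forks}

A miner who accepts a small loss can withhold enough blocks to keep a paced pool at the top of its band. By Theorem~\ref{thm:fair}(a), this costs the honest members at most a constant in expected revenue, but it does expose them to more risk. It would be useful to know how expensive such sabotage can be made. It also remains open whether pacing can be combined with defenses against selfish mining, and whether it can be adapted to decentralized pools in which every member is able to publish the pool's blocks.

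\end{document}
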